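# The Pearcey process in the continuum directed random polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the Pearcey process from the stochastic heat equation. Consider non-crossing continuum directed polymers of length $T$, with $m$ Brownian boundary lines. As the number of polymers passes through $m$, the increments of the free energy converge to the Pearcey line ensemble, provided $m\to\infty$ and $m=o(T^3)$. Both conditions are necessary. We deduce this from a limit theorem for the O'Connell–Yor polymer with arbitrary drifts, which holds at every fixed temperature and at all higher temperatures below the crossover scale. The position and size of the cusp are explicit.

## 1 Introduction

The Pearcey process describes the eigenvalues of a random matrix where a gap opens in the spectrum [BH, TW]. Adler, van Moerbeke and Wang [AMW] obtained it from last-passage percolation with many non-intersecting paths. They asked for a continuum polymer and a stochastic heat equation that stand to the Pearcey process as the KPZ equation stands to the Airy process [ACQ]. They also asked what becomes of their theorem at positive temperature, for the O'Connell process. This paper answers both questions.

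**The Pearcey line ensemble.** The extended Pearcey kernel is

$$K(\tau,u;\tau',u')=\frac1{(2\pi i)^2}\int_{i\mathbb R}dz\int_{\mathsf X}dw\,\frac{e^{-z^4/4+\tau'z^2/2-u'z}}{e^{-w^4/4+\tau w^2/2-uw}}\frac1{z-w}-\frac{\mathbf 1_{\tau'>\tau}}{\sqrt{2\pi(\tau'-\tau)}}e^{-\frac{(u'-u)^2}{2(\tau'-\tau)}},\tag{1.1}$$

where $\mathsf X$ consists of the path $e^{i\pi/4}\infty\to0\to e^{-i\pi/4}\infty$ and its negative. We write $P=(P_k)_{k\in\mathbb Z}$ for the continuous curves $\dots\ge P_0\ge P_1\ge\dots$ whose points are determinantal with this kernel. They are labelled so that $P_0(\tau)>0>P_1(\tau)$ with probability tending to one as $\tau\to\infty$. Section 4 constructs $P$. Convergence of ensembles always means convergence in law, uniformly on compact subsets of $\mathbb Z\times\mathbb R$.

**The continuum polymer.** Let $\mathcal Z_1(T,x)$ solve $\partial_T\mathcal Z=\frac12\partial_x^2\mathcal Z+\dot W\mathcal Z$ with delta initial data, where $\dot W$ is space-time white noise. Let $\mathcal Z_k(T,x)$ be its multi-layer extension [OW], the partition function of $k$ non-crossing continuum polymers from $(0,0)$ to $(T,x)$. The curves

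$$H_k(x)=\log\big((k-1)!\,T^{1-k}\mathcal Z_k(T,x)/\mathcal Z_{k-1}(T,x)\big),\qquad k\ge1,$$

form the KPZ line ensemble [CH, N].

A boundary line carries an independent two-sided Brownian motion $B$ with drift $b$. Attaching it replaces $H$ by $H'$, according to the geometric RSK rule

$$H'_k(x)=\log\int_{-\infty}^xe^{H_k(y)+B^{(k)}(x)-B^{(k)}(y)}\,dy,\qquad B^{(1)}=B,\quad B^{(k+1)}=B^{(k)}+H_k-H_k'.\tag{1.2}$$

Let $H^{(m)}$ be the result of attaching $m$ such lines. Then $H_1^{(m)}(x)$ is the free energy of a continuum polymer that runs for time $T$ and then travels to $x$ along the boundary lines. For fixed $x$, its exponential is distributed as the solution of the stochastic heat equation with the $m$-spiked initial data of [BCF]. The sum $H_1^{(m)}+\dots+H_k^{(m)}$ is the free energy of $k$ non-crossing polymers, in the sense that it is the scaling limit of semi-discrete $k$-path free energies (Section 6).

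Write $\Psi=\Gamma'/\Gamma$, and $\Psi_j$ for its $j$-th derivative.

**Theorem 1.** *Define $b>0$ by $m|\Psi_2(b)|=T$, and put $\sigma=(m\Psi_3(b)/6)^{1/4}$. If $m\to\infty$ and $m/T^3\to0$, then*

$$\frac1\sigma\Big(H^{(m)}_{m+k}\big(m\Psi_1(b)+\sigma^2\tau\big)-m\Psi(b)+\frac T{24}\Big)\longrightarrow P_k(\tau).$$

**The semi-discrete polymer.** Let $B_1,\dots,B_N$ be independent Brownian motions with drifts $a_1\ge\dots\ge a_N$. Let $e^{S_k(t)}$ be the O'Connell–Yor partition function of $k$ disjoint up-right paths in this environment, from $(0,1),\dots,(0,k)$ to $(t,N-k+1),\dots,(t,N)$. The O'Connell process is $X_k=S_k-S_{k-1}$.

Suppose $a_m>a_{m+1}$. On the interval $(a_{m+1},a_m)$ set

$$\Phi(z)=\sum_{i\le m}\Psi(a_i-z)-\sum_{j>m}\Psi(z-a_j).$$

The function $\Phi''$ decreases from $+\infty$ to $-\infty$. Let $z_c$ be its zero, and put

$$t_c=-\Phi'(z_c),\qquad x_c=\Phi(z_c)+z_ct_c,\qquad\sigma^4=-\Phi'''(z_c)/6,\qquad d=\min_i|a_i-z_c|.$$

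**Theorem 2.** *Let $N$, $m$ and the drifts depend on $n$ in any way such that $\sigma\to\infty$ and $\sigma d\to\infty$. Then*

$$Y_k(\tau):=\frac1\sigma\Big(X_{m+k}(t_c+\sigma^2\tau)-x_c-z_c\sigma^2\tau\Big)\longrightarrow P_k(\tau).$$

The model of [AMW] has $N/2$ drifts equal to $a$ and $N/2$ equal to $-a$. In this case $z_c=x_c=0$, $t_c=N\Psi_1(a)$ and $\sigma^4=N\Psi_3(a)/6$.

**Corollary 3.** *In this model $\sigma^{-1}X_{N/2+k}(N\Psi_1(a)+\sigma^2\tau)\to P_k(\tau)$ as $N\to\infty$, whenever $0<a=o(N^{1/3})$.*

The parameter $a$ plays the role of temperature. In the normalization of [AMW], with drifts $\pm\sqrt N$ and inverse temperature $\beta$, the condition reads $\beta\gg N^{1/6}$.

*Remark 1.* The rescaled curves interact through the potential $\sigma^2e^{-\sigma g}$, where $g$ is a gap. If $\sigma$ stays bounded, the curves of any limit cross, so $\sigma\to\infty$ is necessary. In Theorem 1 this is the condition $m=o(T^3)$, while $m\to\infty$ is needed to have infinitely many curves above the gap. We do not study the crossover $m\asymp T^3$.

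*Remark 2.* The closest earlier result is [AFM], where the Pearcey kernel arises from the Airy process with many wanderers. It can be viewed as a zero-temperature counterpart of Theorem 1. Pearcey universality is also known for Wigner-type matrices [EKS] and lozenge tilings [HYZ]. At positive temperature the Fredholm determinants of [ACQ, BCF] describe only the top curve, whereas the cusp lies below a diverging number of curves.

### Outline of the paper

The main quantity is the *pressure*, the mean force between adjacent curves. Section 2 shows that a gap which is open with reasonable probability has small pressure. Section 3 locates the edges of the central gap by adding one or two test lines to the polymer, and then proves that the pressure at distance $K$ from the gap is $o(K)$. Section 4 treats zero temperature. Section 5 uses the pressure bound to discard distant curves, compares the remaining ones with Dyson Brownian motion, and proves Theorem 2. Section 6 proves Theorem 1.

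Several tools are borrowed. Gap monotonicity, and comparison with Dyson Brownian motion in a window, come from Aggarwal and Huang [AH]. The use of log-concavity for increments is due to Wu [W]. The Toda equation for the means appears in Dauvergne and Syed [DS]. The test lines are a two-sided form of the stationary boundaries of Seppäläinen and Valkó [SV].

## 2 The O'Connell process

### 2.1 Known results

The law of $X$ is symmetric and continuous in the drifts. After a small perturbation we may therefore assume $a_1>\dots>a_N$. We use the following results of O'Connell [O] and Baudoin and O'Connell [BO].

**(W1)** $X$ is a diffusion with generator $\frac12\Delta+\nabla\log\psi_a\cdot\nabla$, where

$$\psi_a(x)=\prod_{i<j}\Gamma(a_i-a_j)\,e^{a\cdot x}\rho_a(x),\qquad\rho_a(x)=\mathbb E\exp\Big(-\sum_k\int_0^\infty e^{x_{k+1}-x_k+B_{k+1}-B_k}dt\Big).\tag{2.1}$$

Started from $x$, this diffusion is $x+B$ reweighted by the exponential in (2.1). The process $X$ is its limit as $M\to\infty$ when it starts from the centred point with all gaps $x_k-x_{k+1}=-M$. Changing $a$ to $a'$ multiplies the law on $(0,t]$ by $e^{(|a|^2-|a'|^2)t/2}(\psi_{a'}/\psi_a)(X(t))$. The *reflection* $X_k\mapsto-X_{N+1-k}$ reverses the order and the signs of the drifts.

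**(W2)** Let $X'$ be the process with one more drift $z$. It is obtained from $X$ by (1.2), with $b=z$ and integrals starting at $0$. Hence $S'_k-S_{k-1}-B$ has derivative $e^{X_k-X'_k}$. Given $X'(t)=x'$, the vector $X(t)$ has density proportional to

$$\psi_a(x)\exp\Big(-\sum_k\big(zx_k+e^{x_k-x'_k}+e^{x'_{k+1}-x_k}\big)\Big).$$

**(W3)** On any interval $[t_0,\infty)$ with $t_0>0$, the two processes can also be coupled so that

$$dX'_k=dW_k+\big(z+e^{X_k-X_k'}-e^{X_k'-X_{k-1}}\big)dt.$$

Here the $W_k$ are independent Brownian motions, independent of $X$ and of $X'(t_0)$.

By (W1), $X$ has the Gibbs property [CH]. Fix an interval of indices and an interval of times, and condition on everything else. The curves inside are then Brownian bridges reweighted by $\exp(-\sum_k\int e^{X_{k+1}-X_k})$, where the sum includes the interaction with the two neighbouring curves, the *ceiling* and the *floor*. We call such a measure a *bridge system*. It is *free* if it has neither ceiling nor floor.

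### 2.2 Convexity and monotonicity

**Lemma 2.1.** *The following hold for $X$, for bridge systems, and for their limits in law.*

1. *Every linear functional $U$ has a log-concave law. In particular $\mathbb P(U\ge\mathbb EU)\ge1/e$, and a tight family of such variables has bounded moments.*
2. *If $U=\sum_k\int\varphi_k\,dX_k$ with step functions $\varphi_k$, then $\mathbb Ee^{U-\mathbb EU}\le\exp(\frac12\sum\|\varphi_k\|_2^2)$. By chaining, centred increments satisfy Gaussian maximal inequalities on the Brownian scale.*
3. *Increasing functionals are nonnegatively correlated.*

*Proof.* After discretizing time, each measure is a Gaussian measure times a log-concave, log-supermodular function. Part 1 follows from the inequalities of Prékopa and Grünbaum. Part 2 is the Brascamp–Lieb inequality [BL] applied to every exponential tilt, and part 3 is the FKG inequality. All three pass to limits. ∎

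**Lemma 2.2.** *Bridge systems on the same indices and times can be coupled simultaneously so that:*

1. *the curves increase with the endpoints, the ceiling and the floor;*
2. *the gaps of a free system dominate those of any system whose endpoint gaps are no larger.*

*Moreover $\mathbb EX_k(t)$ increases with the drifts, and the gaps of $X$ increase stochastically with $t$.*

*Proof.* Discretize time with mesh $\delta$. Run the Langevin dynamics of all the systems with the same noise. The drift of each coordinate increases with the other coordinates and with the boundary data, so the order of heights is preserved. The gap $g_k(i)$ at grid point $i$ has drift

$$\delta^{-1}\big(g_k(i+1)+g_k(i-1)-2g_k(i)\big)+\delta\big(2e^{-g_k(i)}-e^{-g_{k-1}(i)}-e^{-g_{k+1}(i)}\big).$$

This increases with the other gaps, and a ceiling or floor contributes a negative term. So the order of gaps is also preserved. Let the Langevin time tend to infinity, and then let $\delta\to0$.

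The same argument applies to the measure in (W1), where the drifts play the role of terminal data. For the last claim, compare the diffusion started from $X(t)$ with the one started from gaps $-M$, and let $M\to\infty$. ∎

### 2.3 The pressure

Put $s_k=\mathbb ES_k$. Define the pressure and the *deficit* by

$$\pi_k(t)=\mathbb Ee^{X_{k+1}(t)-X_k(t)},\qquad\mathsf D_k(t)=\int_t^\infty(s-t)\pi_k(s)\,ds.$$

By Lemma 2.2, $\pi_k$ is nonincreasing.

**Lemma 2.3.**

1. *We have $\ddot s_k=-\pi_k$. In a bridge system, likewise, the mean of the $k$-th curve has second derivative $\pi_{k-1}-\pi_k$.*
2. *We have $s_k(t)=t\sum_{i\le k}a_i-\sum_{i\le k<j}\Psi(a_i-a_j)-\mathsf D_k(t)$.*
3. *For $\varphi$ a bounded functional of $X$ on $(0,t]$,*
$$|\partial_{a_k}\mathbb E\varphi-\operatorname{Cov}(\varphi,X_k(t))|\le2\|\varphi\|_\infty(\mathsf D_{k-1}+\mathsf D_k)(t).$$
4. *Add a drift $z$. Then $s_k'-s_k$ is nondecreasing. If $z>a_{k+1}$, then $\mathsf D'_{k+1}-\mathsf D_k$ is nonnegative, with derivative $-\mathbb Ee^{X_{k+1}-X'_{k+1}}$. If $z<a_k$, then $\mathsf D'_k-\mathsf D_k$ is nonnegative and nonincreasing.*

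*Proof.* For part 1, shift the curves by $\epsilon f(t)$, with $f$ smooth and compactly supported, and differentiate the Cameron–Martin formula.

So $s_k$ is concave. By Jensen's inequality it is bounded below by a linear function for $t\ge1$, and hence $\pi_k(t)\to0$. Restricting (2.1) to the event that the integrals $\int e^{B_{k+1}-B_k}$ are bounded gives

$$0\le-\log\rho_{a'}(x)\le\epsilon+C_\epsilon\sum_ke^{x_{k+1}-x_k}.$$

Thus $\log\rho_{a'}(X(t))\to0$ in $L^1$ for each $a'$ near $a$. By Prékopa's theorem $\log\rho_a$ is concave in $a$, so $\partial_{a_k}\log\rho_a(X(t))\to0$ in $L^1$ as well. Therefore

$$\partial_{a_k}\log\psi_a(X(t))-X_k(t)\to\sum_{j>k}\Psi(a_k-a_j)-\sum_{j<k}\Psi(a_j-a_k)\quad\text{in }L^1.\tag{2.2}$$

By (W1), $\partial_{a_k}\log\psi_a(X(t))$ has mean $a_kt$. This gives the asymptote of $s_k$, and part 2 follows from part 1.

By (W1) and (2.2), $\partial_{a_k}\mathbb E\varphi=\lim_{t'\to\infty}\operatorname{Cov}(\varphi,X_k(t'))$. The drift of $X_k$ is $a_k+r_k-r_{k-1}$, where $r_k=\sum_{j\le k}\partial_{x_j}\log\rho_a\ge0$. Part 2 gives $\mathbb E\int_t^\infty r_k=\mathsf D_k(t)$. This proves part 3.

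Part 4 follows from part 2, (W2) and reflection. ∎

**Lemma 2.4.** *Let $f\ge0$ be a function on a time interval $J$. Then*

$$\int_Jf\pi_k\,dt\le-\log\mathbb P\big(X_k-X_{k+1}\ge2f\text{ on }J\big)+\int_Je^{-f}dt.\tag{2.3}$$

*If $q=X'_k(t)-X_k(t)$ has positive mean, then $\mathbb Ee^{-q}\le2/\mathbb Eq$.*

*Proof.* Put $g=X_k-X_{k+1}$, and for $w\ge0$ let

$$h(w)=\mathbb E\exp\Big(-\int_J(e^{wf}-1)e^{-g}dt\Big).$$

Up to a constant, this is the partition function with $e^{-g}$ replaced by $e^{wf-g}$. That expression is jointly convex in $w$ and the path, so $h$ is log-concave by Prékopa's theorem. Since $h(0)=1$, Fatou's lemma gives $\int f\pi_k\le-(\log h)'(0+)\le-\log h(1)$. Restricting $h(1)$ to the event $g\ge2f$ proves (2.3).

By (W1) and (W2), the law of $(X(t),X'(t))$ is a limit of densities of the form $\exp(-e^{-q})$ times a log-concave function. So $h(w)=\mathbb E\exp(-(e^w-1)e^{-q})$ is log-concave, and $h(\mathbb Eq)\ge e^{-2}$. The second claim follows in the same way. ∎

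## 3 Estimates near the cusp

Assume the hypotheses of Theorem 2, and shift all drifts so that $z_c=0$. The series for $\Psi_j$ and the equation $\Phi''(0)=0$ give

$$t_c\ge d^2\sigma^4,\qquad\sigma^4\le C\min(m,N-m)(d^{-4}+d^{-3}).$$

So $t_c/\sigma^2$, $m$ and $N-m$ all tend to infinity. The same series give, locally uniformly in $\zeta$,

$$\frac\zeta\sigma(t_c+\sigma^2\tau)+\Phi(\zeta/\sigma)=x_c+\sigma\big(\Lambda_\zeta(\tau)+o(1)\big),\qquad\Lambda_\zeta(\tau)=\zeta\tau-\zeta^3,$$

with an error independent of $\tau$.

Put $y_k=\mathbb EY_k$, $g_k=Y_k-Y_{k+1}$, $p_k=\sigma^3\mathbb Ee^{-\sigma g_k}$ and $D(\tau)=\mathsf D_m(t_c+\sigma^2\tau)/\sigma$. Then

$$\ddot y_k=p_{k-1}-p_k,\qquad\ddot D=p_0,\qquad\mathbb E(g_k)_-\le p_k/\sigma^4.\tag{3.1}$$

Statements about fixed $k,\tau,\zeta,\dots$ are asserted for all large $n$. The constants $c,C,\tau_0$ do not depend on these parameters.

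We record a consequence of (2.3). For fixed $G>0$ and $\eta\le1/e$,

$$\mathbb P(g_k(\tau)\ge G)\ge\eta\quad\Longrightarrow\quad p_k(\tau+G^2)\le CG^{-3}\log^2(1/\eta).\tag{3.2}$$

Indeed, $\mathbb Eg_k$ is nondecreasing. So by Lemma 2.1, with probability at least $\eta/2$, the gap stays above $G/2$ for a time $cG^2/\log(1/\eta)$. Apply (2.3) with $f=G/4$ in rescaled units, and use that $p_k$ is nonincreasing.

### 3.1 The edges of the gap

Add a line with drift $\zeta/\sigma$. Rescale $X'$ to $Y'$ with the same constants as before, and put $V^\zeta=Y'_1$. Let $D_0^\zeta$ and $D_1^\zeta$ be the rescaled deficits of the gaps above and below $V^\zeta$. By Lemma 2.3,

$$\mathbb EV^\zeta=\Lambda_\zeta+D^\zeta_0-D_1^\zeta+o(1).\tag{3.3}$$

**Lemma 3.1.** *There is a constant $R_0$ with the following property. If $R=\zeta-\zeta'\ge R_0$ and $\tau\ge\zeta^2+\zeta\zeta'+\zeta'^2+2$, then $D$, $D_1^\zeta$, $D_0^{\zeta'}$ and their derivatives are at most $6/R$ in absolute value at $\tau$.*

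*Proof.* Add both drifts $\zeta/\sigma$ and $\zeta'/\sigma$. Let $g$ be the gap between the two middle curves, and $\mathfrak D$ its rescaled deficit. By Lemma 2.3(4) it suffices to bound $\mathfrak D+|\dot{\mathfrak D}|$.

In the formula for $\mathbb Eg$ given by Lemma 2.3(2), the two neighbouring deficits have a positive sign. So does the term $-2\Psi(R/\sigma)/\sigma$. Hence

$$\mathbb Eg\ge\Lambda_\zeta-\Lambda_{\zeta'}-2\mathfrak D-o(1).$$

Suppose $\mathfrak D(\tau)\le1$. Then $\mathbb Eg(\tau')\ge R(1+\tau'-\tau)$ for all $\tau'\ge\tau$. With probability at least $1/e$ we have $g(\tau)\ge\mathbb Eg(\tau)$. If $R_0$ is large, then with probability at least $0.9$ every centred increment of $g$ after $\tau$ exceeds $-R(1+\tau'-\tau)/2$. Now (2.3), with $f=R(1+\tau'-\tau)/4$, gives

$$\frac R4\big(\mathfrak D+|\dot{\mathfrak D}|\big)(\tau)\le\log4+o(1).$$

So $\mathfrak D(\tau)\le1$ implies $\mathfrak D+|\dot{\mathfrak D}|\le6/R<1$ at $\tau$. Since $\mathfrak D$ is continuous and vanishes at infinity, the bound holds on the whole range. ∎

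Put $\omega(\tau)=2(\tau/3)^{3/2}=-\min_{\zeta<0}\Lambda_\zeta(\tau)$.

**Proposition 3.2.** *For $\tau\ge\tau_0$ we have $|y_0(\tau)-\omega(\tau)|+|y_1(\tau)+\omega(\tau)|\le C\tau^{1/6}$.*

*Proof.* By reflection it suffices to treat $y_1$. Fix $\zeta<0$ with $|\zeta|$ large. Put $h=D_1^\zeta-D\ge0$ and $q=V^\zeta-Y_1$. By Lemma 2.3(4) and (3.3),

$$-\dot h=\sigma\,\mathbb Ee^{-\sigma q},\qquad\mathbb Eq=\Lambda_\zeta-y_1-h+(D_0^\zeta-D)+o(1).$$

By Lemma 3.1 for the pair $(-\zeta,\zeta)$, we have $0\le D_0^\zeta-D\le1/2$ when $\tau\ge\zeta^2+2$.

*Upper bound.* On this range Jensen's inequality gives

$$\frac d{d\tau}e^{-\sigma h}\ge\sigma^2e^{\sigma(y_1-\Lambda_\zeta-1)}.$$

The left side has integral at most $1$. So $y_1\le\Lambda_\zeta+3/2$ outside a set of measure $o(1)$. Also $\dot y_1\le|\dot D_1^0|\le1$ for large $\tau$, because $s'_{m+1}-s_{m+1}$ is nondecreasing. Hence $y_1\le\Lambda_\zeta+2$ for all $\tau\ge\zeta^2+3$. Optimizing over $\zeta$ gives $y_1\le-\omega+2$.

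*Lower bound.* Let $M=C_1|\zeta|^{1/3}$, and suppose that $y_1\le\Lambda_\zeta-M$ throughout $[2\zeta^2,8\zeta^2]$. On this interval $\Lambda_\zeta+\omega\ge c(\tau-3\zeta^2)^2/|\zeta|$. So wherever $h\le M/8$, the upper bound and Lemma 2.4 give

$$-\dot h\le\frac2{\mathbb Eq}\le\frac C{M+(\tau-3\zeta^2)^2/|\zeta|}.$$

Lemma 3.1 for the pair $(\zeta,2\zeta)$ gives $h(8\zeta^2)\le1$. Integrating backwards, we find $h(2\zeta^2)\le1+C(|\zeta|/M)^{1/2}<M/8$ if $C_1$ is large.

On the other hand, put $\tilde\zeta=\sqrt{2/3}\,\zeta>\zeta$. At time $2\zeta^2$ we have $\mathbb EV^\zeta\le\mathbb EV^{\tilde\zeta}\le\Lambda_{\tilde\zeta}+1$. This forces $h(2\zeta^2)\ge\Lambda_\zeta-\Lambda_{\tilde\zeta}-2\ge c|\zeta|^3$, a contradiction.

So $y_1\ge\Lambda_\zeta-M\ge-\omega-M$ at some point of the interval. By the upper bound, that point is within $C|\zeta|^{2/3}$ of $3\zeta^2$. Varying $\zeta$, we find such points on both sides of any large $\tau$, at distance $O(\tau^{1/3})$. Since $y_1-D$ is concave and $\ddot\omega=O(\tau^{-1/2})$, the lower bound follows. ∎

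### 3.2 Upper bounds for the gaps

**Proposition 3.3.** *For $k\ge1$ and $\tau\ge\max(\tau_0,\sqrt k)$, the pressure $p_k(\tau)$ is bounded in $n$, and*

$$y_1(\tau)-y_k(\tau)\le Ck^{2/3}\tau^{1/6},\qquad p_k(\tau)\ge ck/\sqrt\tau.$$

*The reflected statements hold above the gap.*

*Proof.* Fix a large constant $A$. We use induction on $k$, with the following hypothesis for all $j\le k$:

- on compact subsets of $(\tau_0-1,\infty)$, the function $y_j$ is bounded and $y_j\le y_1+o(1)$;
- $|y_j(\tau)|\le A\tau^{3/2}$ for $\tau\ge\max(\tau_0,\sqrt j)$.

Proposition 3.2 gives the case $k=1$, after increasing $\tau_0$.

For $j\le k$, the function $F_j=D-y_1-\dots-y_j$ satisfies $\ddot F_j=p_j$. So $p_j$ is locally bounded, and $\mathbb Eg_j\ge-o(1)$ by (3.1).

For $\tau\ge\max(\tau_0,\sqrt j)$ we have $cj\tau^{3/2}\le F_j\le2Aj\tau^{3/2}$. By convexity, $\dot F_j\le CAj\sqrt\tau$. Since $p_j$ is nonincreasing, Taylor's formula gives, for $M>1$,

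$$cj(M\tau)^{3/2}\le F_j(M\tau)\le CAjM\tau^{3/2}+p_j(\tau)M^2\tau^2.$$

Taking $M=C'A^2$ yields $p_j(\tau)\ge cj/(A\sqrt\tau)$.

If $\mathbb Eg_j(\tau)\ge G$, then (3.2) now gives $G^3\le CA(\sqrt\tau+G)/j$. Therefore $\mathbb Eg_j(\tau)\le CA^{1/2}(\sqrt\tau/j)^{1/3}$. Summing over $j$,

$$y_1-y_{k+1}\le CA^{1/2}k^{2/3}\tau^{1/6}\le CA^{1/2}\tau^{3/2}\qquad\text{for }\tau\ge\max(\tau_0,\sqrt k).$$

This closes the induction if $A$ is large. Boundedness at earlier times follows because mean gaps increase with time. ∎

Let $I_K=\{1-K,\dots,K\}$, and let $\mathcal W_K=\sum_{|k|<K}(g_k)_+$ be the width of this window. By the last two propositions and Lemma 2.2, for large $K$,

$$\mathbb E\mathcal W_K(\tau)\le CK^{3/4}\qquad\text{for all }\tau\le\sqrt K.\tag{3.4}$$

### 3.3 An upper bound for the pressure

We need the zero-temperature limit of a free bridge system with a fixed number of curves and weakly ordered endpoints $x,x'$. As $\sigma\to\infty$, it converges to non-intersecting Brownian bridges. This is clear for strictly ordered endpoints. By Lemma 2.2(1) the system is $1$-Lipschitz in its endpoints in the supremum norm, so the convergence is locally uniform in $x,x'$.

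By the Karlin–McGregor and Harish-Chandra formulas, the limiting curves are the eigenvalues of a Hermitian Brownian bridge from $\operatorname{diag}x$ to $U(\operatorname{diag}x')U^*$. Here $U$ is a random unitary matrix, independent of the noise of the bridge.

**Proposition 3.4.** *For large $K$, we have $p_k(\tau)\le K^{4/5}$ whenever $|k|\le K$ and $\tau\ge-c\sqrt K$. Moreover, for each $k$, $\limsup_n\mathbb Eg_k(\tau)\to0$ as $\tau\to-\infty$.*

*Proof.* Put $L=\sqrt K$ and fix a small $\delta>0$.

*Step 1: the window does not collapse.* We claim that $\mathbb P(\mathcal W_K(-\delta L)\ge\delta K^{3/4})\ge1/10$. Suppose not. Then with probability at least $0.8$ we have both $\mathcal W_K(-\delta L)\le\delta K^{3/4}$ and $\mathcal W_K(L)\le CK^{3/4}$.

By Lemma 2.2, $g_0$ is dominated by the middle gap of a free system on $I_K\times[-\delta L,L]$, whose endpoint gaps are the positive parts of those of $Y$. Let $n\to\infty$ and look at this system at time $\delta L$. It is the spectrum of a GUE matrix of radius at least $\sqrt\delta K^{3/4}$, plus a scalar, plus an independent matrix of norm at most $C\delta K^{3/4}$.

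The free convolution of the standard semicircle law with a measure on $[-\frac14,\frac14]$ has connected support [B]. So for small $\delta$, Pastur's theorem shows that the middle gap is $o(K^{3/4})$ in probability as $K\to\infty$, uniformly over such endpoints. But by Proposition 3.2, $g_0(\delta L)\ge c\delta^{3/2}K^{3/4}$ with probability at least $1/e$. Since $0.8+1/e>1$, this is a contradiction.

*Step 2: one pressure is small.* By Step 1, some $|j|<K$ satisfies $\mathbb P(g_j(-\delta L)\ge\delta K^{-1/4}/2)\ge1/(20K)$. By (3.2),

$$p_j(\tau)\le CK^{3/4}\log^2K\qquad\text{for }\tau\ge1-\delta L.$$

*Step 3: all pressures are small.* Let $\chi$ be a smooth probability density on a time interval of length $\ell$, with $\int|\ddot\chi|\le C\ell^{-2}$. Put $\bar p_k=\int\chi p_k$. By (3.1),

$$\bar p_{k+1}-2\bar p_k+\bar p_{k-1}=\int\ddot\chi\,\mathbb Eg_k.\tag{3.5}$$

If $p_k$ is bounded in $n$ at some time, then $\mathbb Eg_k$ is locally bounded afterwards. By (3.5) and monotonicity, $p_{k\pm1}$ are then bounded at every later time. Start from $j$, and recall that $K$ is arbitrary. It follows that every $p_k(\tau)$ is bounded in $n$, and so $\mathbb E(g_k)_-\to0$.

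Now let $\chi$ be supported on negative times. By (3.4) and (3.5), on $|k|\le2K$ the sequence $\bar p_k$ differs from an affine function of $k$ by at most $CK^{7/4}\ell^{-2}$.

Take the interval $[-\delta L/2,-\delta L/4]$, so that this error is $O(K^{3/4})$. The sequence $\bar p_k$ is nonnegative on $[-2K,2K]$, and it is $O(K^{3/4}\log^2K)$ at $j$. Hence it is $O(K^{3/4}\log^2K)$ throughout. Monotonicity in time proves the first assertion.

Finally, take the interval $[-2\ell,-\ell]$, with $K$ fixed and $\ell\to\infty$. By Proposition 3.3, $\bar p_{\pm K}\ge p_{\pm K}(\sqrt K)\ge cK^{3/4}$. So $p_k(-2\ell)\ge cK^{3/4}/2$ for $|k|\le K$ and large $\ell$. The pressures thus diverge in the far past, and (3.2) gives the second assertion. ∎

### 3.4 Tightness

**Proposition 3.5.** *The ensembles $Y$ are tight, and every limit is weakly ordered.*

*Proof.* The means $y_k$ are locally bounded and have locally bounded second derivatives. With Lemma 2.1(2), this makes the increments tight. The gaps are tight and asymptotically nonnegative. It remains to control one value of one curve.

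In rescaled form, (W3) reads

$$dY'_k=dW_k+\big(\zeta+\sigma e^{\sigma(Y_k-Y_k')}-\sigma e^{\sigma(Y_k'-Y_{k-1})}\big)d\tau.\tag{3.6}$$

The exponential drifts bring any initial value close to the interval $[Y_k,Y_{k-1}]$ in time $o(1)$, and keep it there. So for fixed $k$ and $\tau$,

$$\operatorname{dist}\big(Y_k'(\tau),[Y_k(\tau),Y_{k-1}(\tau)]\big)\to0\quad\text{in probability}.\tag{3.7}$$

By Lemma 3.1, $D_0^\zeta(L)+D_1^\zeta(L)\le CL^{-1/2}$ for large $L$ and $\zeta\in[0,1]$. Let $\varphi$ be a bounded functional of $Y'$ up to time $L$, and write $\mathbb E^\zeta$ to show the dependence on $\zeta$. Integrating Lemma 2.3(3) over $\zeta$, we find $\zeta_n\in[0,1]$ such that

$$\operatorname{Cov}^{\zeta_n}\big(\varphi,Y_1'(L)\big)\le\mathbb E^1\varphi-\mathbb E^0\varphi+C\|\varphi\|_\infty L^{-1/2}.\tag{3.8}$$

Take $\varphi=\operatorname{sign}Y_1'(L)$. The mean of $Y_1'(L)$ is bounded by (3.3), so (3.8) bounds $\mathbb E^{\zeta_n}|Y_1'(L)|$. By (3.7), $Y_1(L)$ is tight. ∎

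## 4 The Pearcey line ensemble at zero temperature

Let $\mathsf G(t)$ be a Hermitian Brownian motion. Let $\lambda^\alpha(t)$ be the ordered spectrum of $t\operatorname{diag}\alpha+\mathsf G(t)$, labelled so that the curves with positive drift have indices $k\le0$.

**Proposition 4.1.** *Let $\alpha=\alpha^{(n)}$ be finite families of nonzero reals such that*

$$\sum\alpha_i^{-3}=0,\qquad\sum\alpha_i^{-4}=1,\qquad d:=\min|\alpha_i|\to\infty,\qquad t_*:=\sum\alpha_i^{-2}=O(d^2).$$

*Then $\lambda^\alpha_k(t_*+\tau)+\sum\alpha_i^{-1}\to P_k(\tau)$. The ensemble $P$ satisfies Lemma 2.1 and the bounds on mean heights and gaps in Section 3. It is invariant under $P_k\mapsto-P_{1-k}$.*

*Proof.* With drifts $a=\alpha/\beta$, the process $X(\beta^2t)/\beta$ converges to $\lambda^\alpha(t)$ as $\beta\to\infty$ (see [O]). At the same time $\Phi(z/\beta)/\beta\to\sum(z-\alpha_i)^{-1}$. If $\beta=\beta_n$ grows fast enough, the hypotheses of Theorem 2 hold, and the corresponding $Y$ has the same limits as the shifted $\lambda^\alpha$. So these ensembles are tight, and each limit $Y$ satisfies the stated estimates.

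Appendix A shows that the correlation kernels converge to (1.1). Thus, at a fixed time, $Y_k\to\mp\infty$ as $k\to\pm\infty$. This holds locally uniformly in time. For $k\to+\infty$, apply the fixed-time statement at a limit point of the maximizers of $y_k$ on an interval, and use Lemma 2.1(2). The other case is symmetric.

So the points of $Y$ form the Pearcey process. They determine the continuous ordered curves up to a shift of labels. By Proposition 3.2 and Lemma 2.1(2), $Y_0(\tau)>0>Y_1(\tau)$ with probability tending to one as $\tau\to\infty$, which fixes the shift. Hence all limits have the same law. The symmetry follows from the example with $n$ drifts at each of $\pm(2n)^{1/4}$. ∎

## 5 Proof of Theorem 2

Pass to a subsequence along which the ensembles converge. We write $Y$ for the limit, except where we say that $n$ is finite.

### 5.1 Comparison with Dyson Brownian motion

Fix $L$, and let $\mathcal F_L$ be generated by $Y$ on $[L,\infty)$. For $\tau\le L$, let $\hat Y(\tau)$ be the spectrum of

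$$\operatorname{diag}(Y_k(L))_{k\in I_K}+\mathsf G(L-\tau),$$

with $\mathsf G$ independent of $\mathcal F_L$. Write $\hat g_k$ for its gaps.

**Proposition 5.1.** *There are couplings with $g_k\le\hat g_k$, and $\mathcal F_L$-measurable variables $v_K$, such that for fixed $k$ and $\tau\le L$,*

$$Y_k(\tau)-\hat Y_k(\tau)-v_K(L-\tau)\to0\quad\text{in probability as }K\to\infty.$$

*Proof. Step 1: domination.* At finite $n$, condition on $Y$ outside $I_K\times(-S,L)$. Let $Y^S$ be the free system with the same endpoints, coupled to $Y$ by Lemma 2.2. Its gaps dominate those of $Y$.

Let $n\to\infty$ and then $S\to\infty$. By (3.4) the width at time $-S$ is tight. The matrix representation therefore shows that $Y^S$ converges to $\hat Y$, after subtracting a multiple of $L-\tau$ common to all curves. This gives the coupling.

*Step 2: the floor and ceiling are negligible.* Return to finite $n$, with $S\le c\sqrt K$. Let $Y^f$ be the system that keeps only the floor, and $Y^c$ the system that keeps only the ceiling. Both $Y$ and $Y^S$ lie between $Y^c$ and $Y^f$.

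The differences $u_k=Y_k^f-Y_k^S$ are nonnegative. They increase with $k$, because $Y^S$ has the larger gaps. In $\sum_k\mathbb Eu_k$ the internal forces cancel, so the second derivative of this sum is minus the pressure between $Y^f$ and the floor. Since $Y^f\ge Y$, that pressure is at most $p_K\le K^{4/5}$. The sum vanishes at times $-S$ and $L$, so it is at most $(L+S)^2K^{4/5}$.

The same argument applies to $Y^S-Y^c$. Hence

$$\mathbb E|Y_k(\tau)-Y_k^S(\tau)|\le C(L+S)^2K^{-1/5}\qquad\text{for }|k|\le K/2.\tag{5.1}$$

*Step 3: the gaps agree.* Let $n\to\infty$. Collapsing the endpoints of $Y^S$ at time $-S$ to a single point decreases its gaps. At time $L-s$, the collapsed system has gaps distributed as $\theta\hat g_k(L-s/\theta)$, where $\theta=1-s/(L+S)$. So (5.1) gives

$$\theta\,\mathbb E\hat g_k(L-s/\theta)\le\mathbb Eg_k(L-s)+C(L+S)^2K^{-1/5}.$$

Keep $s/\theta$ fixed, and let $K\to\infty$ and then $S\to\infty$. Together with Step 1, this shows that $\hat g_k(\tau)-g_k(\tau)\to0$ in $L^1$.

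*Step 4: the positions agree.* Let $A_J$ and $\hat A_J$ be the averages of $Y_k$ and $\hat Y_k$ over $I_J$. By Step 3, for fixed $J$ we have $(Y_k-A_J)-(\hat Y_k-\hat A_J)\to0$.

At finite $n$, the mean of $A_J$ has second derivative $(p_{-J}-p_J)/2J=O(J^{-1/5})$, and its increments have variance $O(1/J)$. So at any three fixed times, $A_J$ is affine up to an $L^1$ error $O(J^{-1/5})$. The same holds for $\hat A_J$, uniformly in $K$. To see this, apply the argument to $Y^S$ conditionally on its endpoints. Its pressures, averaged over the endpoints, are at most those of $Y$.

The slope of $A_J$ may thus be replaced by $A_J(L+1)-A_J(L)$, which is $\mathcal F_L$-measurable. The slope of $\hat A_J$ may be replaced by its conditional mean given $\mathcal F_L$, because $\hat A_J(L-1)$ has conditional variance $O(1/J)$ by Gaussian concentration. The two averages agree at time $L$. Letting $J\to\infty$ slowly with $K$ completes the proof. ∎

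### 5.2 The limit is a rescaled Pearcey ensemble

We now let $L\to\infty$, with $K=K(L)$ so large that the errors in Proposition 5.1 tend to zero. Here $\lesssim$ means that a ratio is tight as $L\to\infty$, and $\asymp$ means that it is tight together with its inverse. Let $\mu=(Y_0+Y_1)/2$.

**Lemma 5.2.** *Along a suitable sequence $L\to\infty$,*

$$g_0(L)\asymp L^{3/2},\qquad\sum_k\big(Y_k(L)-\mu(L)\big)^{-2}\lesssim1/L.$$

*Proof.* The increment $g_0(L)-g_0(L/2)$ has mean of order $L^{3/2}$ and variance $O(L)$. With Proposition 3.2, this gives the first claim.

Dyson's equation, in the backward time $s$, gives

$$d\hat g_0^2=(6-2\hat g_0^2\mathcal R)\,ds+d(\text{martingale}),\qquad\mathcal R=\sum_{k\ne0,1}\frac1{(\hat Y_k-\hat Y_0)(\hat Y_k-\hat Y_1)}.$$

Since $\hat g_0\ge g_0$,

$$2\,\mathbb E\int_0^1\hat g_0^2\mathcal R\,ds\le6+\mathbb E\big[g_0(L)^2-g_0(L-1)^2\big]\le CL^2.$$

For the last step, $g_0(L)$ is $O(L^{3/2})$ in $L^2$. Its unit increment is $O(\sqrt L)$ in $L^2$, by Lemma 2.1, Proposition 3.2 and the concavity of $y_1-D$ and $-y_0-D$.

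Each denominator in $\mathcal R$ is at most the squared distance from $\hat Y_k$ to the middle of the gap. Let $K\to\infty$ and use Fatou's lemma. We get $\mathbb E[g_0^2\sum_k(Y_k-\mu)^{-2}]\le CL^2$ at some time in $[L-1,L]$. Use these times. ∎

Choose $o\in(Y_1(L),Y_0(L))$ so that the numbers $\alpha_k=Y_k(L)-o$, $k\in I_K$, satisfy $\sum\alpha_k^{-3}=0$.

By Proposition 3.3, there are $\epsilon L^2$ curves within distance $\lesssim\epsilon^{2/3}L^{3/2}$ of each edge of the gap. If $o$ were that close to one edge, that side would contribute $\gtrsim\epsilon^{-1}L^{-5/2}$ to $\sum|\alpha_k|^{-3}$. By Lemma 5.2 the other side contributes $\lesssim L^{-5/2}$. The two contributions are equal, so $\min|\alpha_k|\asymp L^{3/2}$. It follows that

$$t_*:=\sum\alpha_k^{-2}\asymp L^{-1},\qquad\sigma_*:=\Big(\sum\alpha_k^{-4}\Big)^{1/4}\asymp L^{-1}.$$

Thus the drifts $\sigma_*\alpha$ satisfy the hypotheses of Proposition 4.1 in probability, with $d\asymp\sqrt L$.

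By time inversion, $\hat Y(L-s)-o$ has the conditional law of $s\lambda^\alpha(1/s)$. Put $\kappa=\sigma_*/t_*\asymp1$ and $\tau_*=L-1/t_*$. For $\tau=L-s$,

$$\frac{1/s-t_*}{\sigma_*^2}=\frac1{st_*}\,\frac{\tau-\tau_*}{\kappa^2}.\tag{5.2}$$

We claim that $\tau_*$ is tight. The gaps of $\lambda^\alpha$ increase stochastically with time, by Lemma 2.2 at zero temperature. Fix a large $M$.

- If $\tau_*\ge M$, then (5.2) and Proposition 4.1 make $\hat g_0(M)$ tight, uniformly in $M$. But $g_0(M)\asymp M^{3/2}$.
- If $\tau_*\le-M$, they make $\hat g_0(0)\gtrsim M^{3/2}$. But $g_0(0)$ is finite.

Since $\hat g_0-g_0\to0$ at fixed times, both events have small probability when $M$ is large. This proves the claim.

Hence $st_*\to1$ for bounded $\tau$. By Propositions 4.1 and 5.1, the conditional law of $Y$ given $\mathcal F_L$ approaches that of $\kappa P((\tau-\tau_*)/\kappa^2)$ plus an $\mathcal F_L$-measurable affine function. That function is tight, because $Y$ and $P$ are. Taking a subsequential limit, we obtain

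$$Y_k(\tau)\overset{d}=\kappa P_k\big((\tau-\tau_*)/\kappa^2\big)+v\tau+\xi,\tag{5.3}$$

where $(\kappa,\tau_*,v,\xi)$ is independent of $P$ and $\kappa>0$.

### 5.3 Identification of the parameters

Fix $J$, and consider the increment of $J^{-1}(Y_1+\dots+Y_J)$ between $\tau$ and $2\tau$. By Propositions 3.2 and 3.3 its mean is $\omega(\tau)-\omega(2\tau)+o(\sqrt\tau)$. By Lemma 2.1 its variance is at most $\tau/J$. The same estimates hold for $P$. Substituting them in (5.3) shows that

$$(\kappa^{-2}-1)\big(\omega(\tau)-\omega(2\tau)\big)+v\tau+\kappa^{-2}\tau_*\big(\dot\omega(2\tau)-\dot\omega(\tau)\big)$$

is $O(\sqrt{\tau/J})+o(\sqrt\tau)$ in probability. Let $\tau\to\infty$ and then $J\to\infty$. We get $\kappa=1$, $v=0$ and $\tau_*=0$.

It remains to show that $\xi=0$. By Skorokhod's theorem, we may assume that the finite-$n$ ensembles converge almost surely to $P+\xi$. Let $\tilde Y_k$ solve (3.6) with $Y$ replaced by $P$, started from $P_k(-S)$ at time $-S$. Then $\tilde Y$ is independent of $\xi$.

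The solution of (3.6) increases with the two neighbouring curves, with the initial value, and with the increments of $W_k$. It also commutes with adding a constant to the curves and the initial value. So it is $1$-Lipschitz in the curves and the initial value, in the supremum norm. By (3.7), the second part of Proposition 3.4, and Lemma 2.1(1),

$$Y'_k(\tau)-\tilde Y_k(\tau)-\xi\to0\quad\text{in }L^2,\text{ as }n\to\infty\text{ and then }S\to\infty.\tag{5.4}$$

Let $A'$ and $\tilde A$ be the averages of $Y_k'(0)$ and $\tilde Y_k(0)$ over $I_J$. Let $\varphi_M$ be truncation to $[-M,M]$. By (3.4) and (3.7), $A'$ is within $CJ^{-1/4}$ of $A_J(0)$ in $L^1$, and the law of $A_J(0)$ does not depend on $\zeta$. So (3.8) gives

$$\operatorname{Cov}^{\zeta_n}\big(\varphi_M(A'),Y_1'(L)\big)\le CJ^{-1/4}+CML^{-1/2}.$$

By (5.4), the left side is asymptotically

$$\operatorname{Cov}\big(\varphi_M(\tilde A+\xi),\tilde Y_1(L)+\xi\big)\ge\operatorname{Cov}\big(\varphi_M(\tilde A+\xi),\xi\big).$$

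The inequality holds because, given $\xi$, both $\varphi_M(\tilde A+\xi)$ and $\tilde Y_1(L)$ increase with $P$ and with the Brownian increments. Lemma 2.1(3) therefore applies.

For fixed $J$, the variable $\tilde A$ is bounded in $L^2$ and independent of $\xi$. So the right side tends to $\operatorname{Var}\xi$ as $M\to\infty$, uniformly in the other parameters. Let $L\to\infty$, then $M\to\infty$, then $J\to\infty$. We conclude that $\xi$ is constant.

Finally take $\zeta=0$. By the symmetry of $P$ and the Lipschitz property, $|\mathbb E\tilde Y_1(L)|\le\mathbb E(P_0-P_1)(-S)$, which tends to $0$. By (3.3), $\mathbb EY_1'(L)=O(L^{-1/2})+o(1)$. Hence (5.4) gives $\xi=0$.

Every subsequential limit is therefore $P$. This proves Theorem 2. Corollary 3 follows because $\Psi_3(a)\asymp a^{-4}+a^{-3}$. ∎

## 6 Proof of Theorem 1

Fix $m$ and $T$ for the moment. Take $N$ lines, each with drift $-\sqrt{N/T}-\frac12$, and put

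$$H^N_k(x)=X_k(\sqrt{NT}+x)-\tfrac N2\log(T/N).$$

By [CH, N], $H^N\to H$ as $N\to\infty$, and $H_k(x)+x^2/2T$ is stationary in $x$. With Lemma 2.1(2), stationarity gives, almost surely,

$$H_k(x)=-x^2/2T+o(x^2)\qquad\text{as }x\to-\infty.\tag{6.1}$$

By induction on $k$, the integrals in (1.2) converge, and $H'$ again satisfies (6.1).

We claim that adding a line with drift $b$ commutes with the limit $N\to\infty$. By (W2) and induction on $k$, it suffices to show that the part of each integral to the left of $-R$ is negligible, as $N\to\infty$ and then $R\to\infty$.

Let $u_k(x)=\log\int^xe^{H_k^N-B^{(k)}}$. Up to a constant, $u_k=S'_k-S_{k-1}-B$. By Lemma 2.1, the variance of $u_k(0)-u_k(-R)$ is at most $C_kR$. By Lemma 2.3(4), its mean is at least

$$\mathbb E\big[H^N_k(0)-H^N_k(-R)\big]-bR.$$

As $N\to\infty$ this tends to $R^2/2T+o(R^2)$, by (6.1) and Lemma 2.1. So $u_k(0)-u_k(-R)\to\infty$ in probability, which proves the claim.

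The argument can be repeated $m$ times. Thus $H^{(m)}$ is the limit of the O'Connell process with these $N$ drifts and $m$ further drifts equal to $b$.

For that process, the expansion $\Psi(w+\frac12)=\log w+\frac1{24w^2}+O(w^{-4})$ gives

$$\Phi(z)+z\sqrt{NT}-\tfrac N2\log(T/N)\longrightarrow m\Psi(b-z)+\frac{Tz^2}2-\frac T{24},$$

locally uniformly for $\operatorname{Re}z<b$. By the choice of $b$, the limit has vanishing second derivative at $0$. Hence $z_c\to0$ and $d\to b$, and the other cusp data converge to those in Theorem 1.

Now let $m$ and $T$ vary. Since $\Psi_3(b)\asymp|\Psi_2(b)|/b$, we have $\sigma^4\asymp T/b$.

- If $m\le T$, then $b\asymp(m/T)^{1/3}$. So $\sigma^4\gtrsim T$ and $(\sigma b)^4\asymp m$.
- If $m\ge T$, then $b\asymp(m/T)^{1/2}$. So $\sigma^4\asymp(T^3/m)^{1/2}$ and $\sigma b\gtrsim\sigma$.

In both cases $\sigma\to\infty$ and $\sigma b\to\infty$. For each $(m,T)$, choose $N$ so large that the rescaled semi-discrete and continuum ensembles are within $1/m$ in the Lévy–Prokhorov metric, and that their cusp data nearly agree. Theorem 2 applies to this sequence, and Theorem 1 follows. ∎

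## Appendix A. Construction of contours

We prove the convergence of kernels used in Proposition 4.1. Put

$$f(w)=\sum_i\Big(\log(1-w/\alpha_i)+\frac w{\alpha_i}+\frac{w^2}{2\alpha_i^2}\Big).$$

The process $\lambda^\alpha$ is determinantal (see [TW]). After the shifts in Proposition 4.1, its kernel is (1.1) with $-z^4/4$ and $-w^4/4$ replaced by $f(z)$ and $f(w)$. The $w$-contour now surrounds the $\alpha_i$ counterclockwise.

For $|w|\le d/2$ we have $f(w)=-w^4/4+O(|w|^5/d)$. So only the tails of the contours need attention. On the imaginary axis,

$$\operatorname{Re}f(iy)=\tfrac12\sum_i\big(\log(1+y^2/\alpha_i^2)-y^2/\alpha_i^2\big)\le-c\min(y^4,d^2y^2).$$

For $w=u+iv$ we use the curve of Biane [B]. Put $Q(w)=\sum|w-\alpha_i|^{-2}$, and let $v(u)$ be the least $v\ge0$ with $Q(u+iv)\le t_*$. The graph of $v$ and its mirror image surround the $\alpha_i$.

*The slope is bounded.* For $|w|\le d/2$,

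$$Q(w)=t_*+3u^2-v^2+O(|w|^3/d).$$

Hence $v(u)\to\sqrt3|u|$ locally uniformly, and $v(u)\le2|u|$ for $|u|\le\epsilon d$.

Since $t_*=O(d^2)$, for a large constant $C_1$ the drifts with $|\alpha_i|\le C_1d$ carry at least half of $\sum\alpha_i^{-4}$. They therefore contribute at least $d^2/2$ to $t_*$, and there are at most $(C_1d)^4$ of them. Use $|w-\alpha_i|\ge v$ for these drifts, and $|w-\alpha_i|\ge|\alpha_i|v/|w|$ for the others. This gives

$$Q(w)\le(1+u^2/v^2)(t_*-d^2/2)+(C_1d)^4/v^2.$$

The right side is less than $t_*$ if $|u|\ge\epsilon d$ and $v=C|u|$ with $C$ large. So $v(u)\le C|u|$ everywhere.

*The real part of $f$ grows.* On the graph, $\operatorname{Im}f'=v(t_*-Q)=0$, so $d\operatorname{Re}f=f'\,du$. A term-by-term calculation gives

$$2u\operatorname{Re}f'(w)=|w|^4\sum_i\alpha_i^{-2}|w-\alpha_i|^{-2}+(u^2-v^2)(t_*-Q(w)).$$

The last term is nonnegative on the graph, and the sum is at least $(1+|w|/d)^{-2}$. Integrating from $0$, we find $\operatorname{Re}f(w)\ge c\min(|w|^4,d^2|w|^2)$ on the graph.

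*The length is linear.* The set $\{(u,q):q\ge u^2,\ \sum(q-2u\alpha_i+\alpha_i^2)^{-1}\le t_*\}$ is convex. So $u^2+v(u)^2$ is a convex function of $u$. It follows that from any local maximum, $v$ drops by at most the horizontal distance travelled. Hence the graph over $|u|\le U$ has length $O(U)$.

On these contours $|z-w|\ge c(|z|+|w|)$, so the singularity at the origin is integrable. The bounds on $\operatorname{Re}f$ make the tails uniformly negligible. On compact parts, Cauchy's theorem lets us replace the graph by the rays $v=\sqrt3|u|$, and in the limit these can be rotated to $\mathsf X$. The kernels therefore converge locally uniformly to (1.1), and Hadamard's inequality gives convergence of the point processes. ∎

## References

[ACQ] G. Amir, I. Corwin and J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions. *Comm. Pure Appl. Math.* 64 (2011).

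[AFM] M. Adler, P. L. Ferrari and P. van Moerbeke. Airy processes with wanderers and new universality classes. *Ann. Probab.* 38 (2010).

[AH] A. Aggarwal and J. Huang. Strong characterization for the Airy line ensemble. arXiv:2308.11908.

[AMW] M. Adler, P. van Moerbeke and D. Wang. Random matrix minor processes related to percolation theory. arXiv:1301.7017.

[B] P. Biane. On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.* 46 (1997).

[BCF] A. Borodin, I. Corwin and P. L. Ferrari. Free energy fluctuations for directed polymers in random media in 1+1 dimension. *Comm. Pure Appl. Math.* 67 (2014).

[BH] E. Brézin and S. Hikami. Universal singularity at the closure of a gap in a random matrix theory. *Phys. Rev. E* 57 (1998).

[BL] H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).

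[BO] F. Baudoin and N. O'Connell. Exponential functionals of Brownian motion and class-one Whittaker functions. *Ann. Inst. Henri Poincaré Probab. Stat.* 47 (2011).

[CH] I. Corwin and A. Hammond. KPZ line ensemble. *Probab. Theory Related Fields* 166 (2016).

[DS] D. Dauvergne and F. Syed. Bulk heights of the KPZ line ensemble. arXiv:2602.06876.

[EKS] L. Erdős, T. Krüger and D. Schröder. Cusp universality for random matrices I. *Comm. Math. Phys.* 378 (2020).

[HYZ] J. Huang, F. Yang and L. Zhang. Pearcey universality at cusps of polygonal lozenge tilings. *Comm. Pure Appl. Math.* 77 (2024).

[N] M. Nica. Intermediate disorder limits for multi-layer semi-discrete directed polymers. *Electron. J. Probab.* 26 (2021).

[O] N. O'Connell. Directed polymers and the quantum Toda lattice. *Ann. Probab.* 40 (2012).

[OW] N. O'Connell and J. Warren. A multi-layer extension of the stochastic heat equation. *Comm. Math. Phys.* 341 (2016).

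[SV] T. Seppäläinen and B. Valkó. Bounds for scaling exponents for a 1+1 dimensional directed polymer in a Brownian environment. *ALEA* 7 (2010).

[TW] C. A. Tracy and H. Widom. The Pearcey process. *Comm. Math. Phys.* 263 (2006).

[W] X. Wu. Applications of optimal transport to Dyson Brownian motions and beyond. arXiv:2412.17389.
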